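\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\GB}{R^2_{\rm GB}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Gauss-Bonnet Gravity in $D=4$ With a Non-Riemannian Volume Element on Arbitrary Backgrounds -- Stability and Cosmological Implications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $D=4$ Gauss-Bonnet gravity of Guendelman, Nissimov and Pacheva a non-Riemannian volume element forces the Gauss-Bonnet scalar to equal a constant $24M$. In a Friedmann universe the ratio $\chi$ of the two volume elements then absorbs any matter source. We drop all symmetry assumptions and determine exactly which sources can be absorbed without ghost or gradient instabilities:
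(i) On an arbitrary background, stability requires the tensor $T^{\mu\nu}-Ug^{\mu\nu}$, $U=24M\chi$, to be \emph{indefinite}. For a perfect fluid this means $(\rho+U)(p-U)<0$;
(ii) Conversely, every source value with this property occurs in a stable local solution, for every $M$;
(iii) The necessary condition holds also in every $R+f(\phi,\cG)$ theory nonlinear in the Gauss-Bonnet scalar $\cG$;
(iv) For diagonal curvature, stability is equivalent to triangle inequalities among six sectional curvatures of equal sign, and it forces $M>0$;
(v) Coupling the volume element also to the Ricci scalar keeps the cosmological metric independent of matter. It yields exact dust universes which start with a ``coasting'' Big Bang, decelerate, and then accelerate towards de Sitter space, while being stable and subluminal at all times.
\end{abstract}

\noindent PACS Nos.: 04.50.Kd, 98.80.Jk, 95.36.+x.

\section{Introduction}

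Modifications of General Relativity built from the Gauss-Bonnet scalar $\GB$ are widely studied as models of the early universe and of dark energy. In $D=4$ this scalar affects the dynamics only if it is coupled to another field, enters the action nonlinearly as in $f(\cG)$ gravity \cite{NO}, or is integrated with a non-standard measure.

The last option uses the formalism of non-Riemannian volume-forms \cite{GK}. There $\sqrt{-g}$ is replaced in a part of the action by a metric-independent density $\Phi(C)$, the dual field-strength of a three-index gauge field. Guendelman, Nissimov and Pacheva \cite{GNP} applied this to the Gauss-Bonnet term and found that $\GB$ becomes an integration constant $24M$. For flat Friedmann-Lemaitre-Robertson-Walker (FLRW) metrics this equation alone fixes the scale factor, and the field $\chi=\Phi(C)/\sqrt{-g}$ takes up the whole effect of matter. Static spherical solutions were obtained in Ref.~\cite{GNP2}. In Ref.~\cite{GNP} it was suggested that $\chi$ may compensate matter fluctuations more generally, and the absence of a transition from deceleration to acceleration was named as the limitation of the model.

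The field $\chi$ has no kinetic term of its own. It propagates only by mixing with the metric, so its stability depends on the background curvature. The same is true of the scalar mode of $f(\cG)$ gravity, whose stability has been studied on FLRW \cite{DS,DMT,DGS,Tsu}, axisymmetric Bianchi I \cite{DT} and static spherical \cite{DST} backgrounds; see also Ref.~\cite{MMT} for spherical backgrounds with a scalar coupled to $\GB$. The strongest cosmological result is due to Tsujikawa \cite{Tsu}: in any $R+f(\phi,\cG)$ theory nonlinear in $\cG$, a decelerating flat FLRW universe is unstable. For general backgrounds Reall \cite{Reall} has shown that the characteristic polynomial of any Horndeski theory is a product of a quadratic and a quartic factor. To our knowledge no stability condition on the matter source has been derived for these theories without a symmetry assumption.

Our main result, obtained in Section 4, is such a condition, and it is sharp. \emph{A source can be absorbed stably at a spacetime point if and only if the quadratic form $T^{\mu\nu}-24M\chi g^{\mu\nu}$ takes both signs there.} The ``only if'' part holds for all minimally coupled matter. It rests on the fact that every continuous vector field on the sphere of propagation directions has a zero. The ``if'' part asserts the existence of a stable local solution with a conserved source.

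Sections 2 and 3 prepare the field equations and the short-wave dynamics. In Section 5 we solve the stability problem completely for diagonal curvature. In Section 6 we return to cosmology and construct stable histories with both deceleration and acceleration, in which the metric remains independent of matter.

The effective metric, the factorization of the characteristic polynomial, and the relation of its quartic factor to principal null directions are due to Reall \cite{Reall}. We rederive them for our model in the form we need. The flat FLRW sound speeds at $\kappa=0$ in Section 6 are known from Refs.~\cite{DGS,Tsu}.

\section{Gauss-Bonnet Gravity With a Non-Riemannian Volume Element and a Curvature Shift}

In units with $G_N=1/16\pi$ we consider the action:
\begin{equation}
S=\int d^4x\sqrt{-g}\,\bigl[R+6\kappa+L_{\rm matter}\bigr]+\int d^4x\,\Phi(C)\bigl[\GB+4\kappa R\bigr]\;,
\label{action}
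\end{equation}
where $\kappa$ is a constant. For $\kappa=0$ this is the model of Ref.~\cite{GNP}. Our notations are:
\begin{itemize}
\item
$\GB=R^2-4R_{\mu\nu}R^{\mu\nu}+R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$, $\;\Phi(C)=\frac{1}{3!}\varepsilon^{\mu\nu\rho\sigma}\partial_\mu C_{\nu\rho\sigma}$ and $\chi=\Phi(C)/\sqrt{-g}$.
\item
The shifted curvature, familiar from the MacDowell-Mansouri action \cite{MM}, and its double dual are:
\begin{equation}
\cR_{\mu\alpha\nu\beta}=R_{\mu\alpha\nu\beta}+\kappa\,(g_{\mu\nu}g_{\alpha\beta}-g_{\mu\beta}g_{\alpha\nu})\;,\qquad
P^{\mu\alpha\nu\beta}=\tfrac14\,\epsilon^{\mu\alpha\rho\sigma}\epsilon^{\nu\beta\lambda\tau}\cR_{\rho\sigma\lambda\tau}\;,
\end{equation}
with $\epsilon$ the Levi-Civita tensor of $g_{\mu\nu}$. One has $P^{\mu\alpha\nu\beta}g_{\alpha\beta}=G^{\mu\nu}-3\kappa g^{\mu\nu}$, where $G^{\mu\nu}$ is the Einstein tensor, and $\nabla_\alpha P^{\mu\alpha\nu\beta}=0$.
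\item
Matter is minimally coupled. Neither $T^{\mu\nu}$ nor the matter equations contain $\chi$ or second derivatives of the metric, so matter does not alter the gravitational block of the principal symbol.
\end{itemize}

The gravitational equations of motion are of two types:
\begin{itemize}
\item
Variation w.r.t.\ $C_{\mu\nu\lambda}$ gives $\partial_\mu(\GB+4\kappa R)=0$, which we integrate as:
\begin{equation}
-P^{\mu\alpha\nu\beta}\cR_{\mu\alpha\nu\beta}\equiv\GB+4\kappa R+24\kappa^2=24M\;.
\label{constraint}
\end{equation}
\item
For the variation w.r.t.\ the metric we use the standard identity
$\delta(\sqrt{-g}\GB)=4\sqrt{-g}\,\nabla_\alpha\nabla_\beta(P^{\mu\alpha\nu\beta}|_{\kappa=0}\,\delta g_{\mu\nu})$. Together with (\ref{constraint}) it gives:
\[
(1+4\kappa\chi)G^{\mu\nu}-3\kappa g^{\mu\nu}-4P^{\mu\alpha\nu\beta}\nabla_\alpha\nabla_\beta\chi=\tfrac12T^{\mu\nu}-12(M-\kappa^2)\chi g^{\mu\nu}\;.
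\]
This takes the compact form:
\begin{equation}
P^{\mu\alpha\nu\beta}\gamma_{\alpha\beta}=\tfrac12\,\Theta^{\mu\nu}\;,
\label{einstein}
\end{equation}
where the \emph{effective metric} and the \emph{total stress tensor} are:
\begin{equation}
\gamma_{\mu\nu}=(1+4\kappa\chi)g_{\mu\nu}-4\nabla_\mu\nabla_\nu\chi\;,\qquad
\Theta^{\mu\nu}=T^{\mu\nu}-Ug^{\mu\nu}\;,\qquad U=24M\chi\;.
\label{defs}
\end{equation}
\end{itemize}
Eqs.~(\ref{constraint})--(\ref{einstein}) are also the equations of the scalar-tensor Lagrangian
\begin{equation}
L=R+6\kappa+L_{\rm matter}+\chi\,(\GB+4\kappa R+24\kappa^2)-U\;,
\label{scalar}
\end{equation}
in which $\chi$ is an independent field.

\section{Short-Wavelength Perturbations of an Arbitrary Background}

Let $n=dt$ be the conormal of the time slices and let $u$, with $n(u)>0$, be the vector generating time evolution. We call a solution \emph{stable} at a point if, for some pair $(n,u)$, the kinetic and the gradient energy of short gravitational and $\chi$ waves are both positive definite. This is the covariant form of the usual conditions for the absence of ghosts and gradient instabilities. We leave $(n,u)$ free because a badly chosen frame can make the energy of a healthy system unbounded \cite{BCEL}.

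\subsection{Reduction to Three Physical Modes}

Take $\delta g_{\mu\nu}=h_{\mu\nu}e^{i\xi\cdot x}$ and $\delta\chi=\psi e^{i\xi\cdot x}$, and define:
\begin{equation}
\eta^{\mu\nu\rho}=\epsilon^{\mu\nu\rho\sigma}\xi_\sigma\;,\qquad
E^{\mu\nu}(\xi)=P^{\mu\alpha\nu\beta}\xi_\alpha\xi_\beta=\tfrac14\,\eta^{\mu\rho\sigma}\eta^{\nu\lambda\tau}\cR_{\rho\sigma\lambda\tau}\;.
\end{equation}
The terms with two derivatives of the perturbations are
$\delta P^{\mu\alpha\nu\beta}=\frac12\eta^{\mu\alpha\rho}\eta^{\nu\beta\lambda}h_{\rho\lambda}$,
$\;\delta\gamma_{\mu\nu}=4\psi\,\xi_\mu\xi_\nu$ and
$\delta(P\cdot\cR)=4E^{\mu\nu}h_{\mu\nu}$.
The principal part of the second variation of the action with Lagrangian (\ref{scalar}) is therefore:
\begin{equation}
\cQ=-\tfrac12\,\eta^{\mu\alpha\rho}\eta^{\nu\beta\lambda}\,h_{\mu\nu}\gamma_{\alpha\beta}h_{\rho\lambda}-8\psi\,E^{\mu\nu}h_{\mu\nu}\;.
\label{Q}
\end{equation}
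It depends only on the restriction of $h_{\mu\nu}$ to the hyperplane $\ker\xi$, as gauge invariance demands.

One polarization is purely gravitational and propagates on the null cone of $\gamma_{\mu\nu}$ \cite{Reall}. Stability thus requires first of all that $\gamma_{\mu\nu}$ have signature $(-,+,+,+)$ and that $n$ be timelike for it. We choose a $\gamma$-orthonormal frame $e_a$, with dual frame $e^a$, such that $e^0\propto n$. In it $(\epsilon^{0123})^2=\Omega\equiv\det\gamma/\det g>0$.

Consider a wave with unit spatial direction $k$ and rotate the frame so that $k=e^3$ and $\xi=\omega e^0+e^3$. The hyperplane $\ker\xi$ is spanned by $v=e_0-\omega e_3$ and $e_A$ ($A=1,2$). On it $\gamma=\diag(-s,1,1)$, where $s\equiv1-\omega^2=\gamma^{-1}(\xi,\xi)$. We denote the curvature components tangent to it by:
\begin{equation}
r=\cR_{1212}\;,\qquad J_A=\cR_{vA12}\;,\qquad N_{AB}=-\cR_{vAvB}\;.
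\label{rJN}
\end{equation}
Since $\eta=\pm\sqrt\Omega\;v\wedge e_1\wedge e_2$, in the basis $(v,e_1,e_2)$ we have:
\begin{equation}
E=\Omega\begin{pmatrix} r&-J_2&J_1\\ -J_2&-N_{22}&N_{12}\\ J_1&N_{12}&-N_{11}\end{pmatrix}\;,
\label{Ecomp}
\end{equation}
and (\ref{Q}) becomes:
\begin{align}
\cQ/\Omega={}&s\,(h_{11}h_{22}-h_{12}^2)-h_{vv}(h_{11}+h_{22})+h_{v1}^2+h_{v2}^2\nonumber\\
&-8\psi\bigl[r h_{vv}-2J_2h_{v1}+2J_1h_{v2}-N_{22}h_{11}-N_{11}h_{22}+2N_{12}h_{12}\bigr]\;.
\end{align}
The component $h_{vv}$ is a multiplier imposing $h_{11}+h_{22}=-8r\psi$. The components $h_{vA}$ are auxiliary, and eliminating them contributes $-64|J|^2\psi^2$. For the remaining amplitudes $y=\bigl(\frac12(h_{11}-h_{22}),\,h_{12},\,4\psi\bigr)$ we obtain $\cQ=-\Omega\,y^T\cM y$, where:
\begin{equation}
\cM=\begin{pmatrix} s&0&N_{11}-N_{22}\\ 0&s&2N_{12}\\ N_{11}-N_{22}&2N_{12}&Z\end{pmatrix}\;,\qquad Z=2r\tr N-sr^2+4|J|^2\;.
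\label{Mmatrix}
\end{equation}
Its determinant is $s\,q(\xi)$, with:
\begin{equation}
q(\xi)=sZ-(N_1-N_2)^2=\cH(sr,N_1,N_2)+4s|J|^2\;.
\label{q}
\end{equation}
Here $N_{1,2}$ are the eigenvalues of $N_{AB}$, and $\cH$ is Heron's polynomial:
\begin{equation}
\cH(x,y,z)=2(xy+yz+zx)-x^2-y^2-z^2=4xy-(z-x-y)^2\;.
\end{equation}
Recall that $\cH(x,y,z)>0$ if and only if $x,y,z$ have the same sign and $\sqrt{|x|},\sqrt{|y|},\sqrt{|z|}$ obey the strict triangle inequalities.

By (\ref{Ecomp}), $\Omega^2q=(\tr_\gamma E)^2-2\tr_\gamma E^2$. Hence $q$ is a frame-independent quartic form in $\xi$. Contracting the field equations (\ref{einstein}) with $\xi_\mu\xi_\nu$ gives the link to matter:
\begin{equation}
\Theta(\xi,\xi)=2\tr_\gamma E=-2\Omega\,(sr+N_1+N_2)\;.
\label{link}
\end{equation}

\subsection{The Stability Conditions}

Let us split the curvature into the $3\times3$ matrices:
\begin{equation}
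\cE_{ij}=\tfrac14\varepsilon_{ikl}\varepsilon_{jmn}\cR_{klmn}\;,\qquad
\cN_{ij}=-\cR_{0i0j}\;,\qquad
B_{ij}=\tfrac12\varepsilon_{jkl}\cR_{0ikl}\;.
\end{equation}
The first two are symmetric and $B$ is traceless. The field equations at the point read:
\begin{gather}
\Theta^{00}=2\Omega\tr\cE\;,\qquad \Theta^{0i}=-2\Omega\,\varepsilon_{ijk}B_{jk}\;,\qquad
\Theta^{ij}=-2\Omega\,(\cE_{ij}+\delta_{ij}\tr\cN-\cN_{ij})\;,\label{Thetacomp}\\
3M=\Omega\,\bigl(\cE_{ij}\cN_{ij}-B_{ij}B_{ji}\bigr)\;.\label{Mcomp}
\end{gather}
For every $\omega$ we have $r=\cE_{ij}k_ik_j$. At $\omega=0$, $N$ is the restriction of $\cN$ to the plane $k^\perp$, and $J$ is the projection of $Bk$ onto that plane.

The matrix $\cM$ is quadratic in $\omega$. The kinetic matrix is the coefficient of $\omega^2$ in $-\cM$. Its upper $2\times2$ block is the identity and its determinant is $q(e^0)$. The gradient matrix is $\cM$ evaluated at zero frequency w.r.t.\ $u$, i.e., at $\xi(u)=0$. Sylvester's criterion then shows that, for Lorentzian $\gamma$ and $\gamma$-timelike $n$, stability is equivalent to the following two conditions:
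\begin{itemize}
\item
No ghosts:
\begin{equation}
q(e^0)=\cH(\cE_1,\cE_2,\cE_3)>0\;,
\label{S1}
\end{equation}
where $\cE_i$ are the eigenvalues of $\cE$.
\item
No gradient instabilities:
\begin{equation}
\gamma^{-1}(\xi,\xi)>0\quad\text{and}\quad q(\xi)>0\qquad\text{for all }\xi\neq0\text{ with }\xi(u)=0\;.
\label{S2}
\end{equation}
\end{itemize}
On the null cone of $\gamma$, Eq.~(\ref{q}) gives:
\begin{equation}
q=-(N_1-N_2)^2\le0\qquad(s=0)\;.
\label{null}
\end{equation}
Thus (\ref{S1})--(\ref{S2}) force $q$ to have two real roots $\omega$, counted with multiplicity, on each side of the zero-frequency point. All six frequencies are then real.

\section{Matter Sources Which Can Be Absorbed Without Instability}

We now derive our main result. It concerns an arbitrary spacetime point $x$ and has three parts:
\begin{itemize}
\item[(A)]
\emph{If a solution is stable at $x$, then $\Theta^{\mu\nu}(x)$ is indefinite. More precisely, $\Theta(n,n)\,\Theta(\xi,\xi)<0$ for some $\xi$ with $\xi(u)=0$.}
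\item[(B)]
\emph{Let $\Theta^{\mu\nu}(x)$ be definite, let $\gamma$ be Lorentzian, and let the Weyl part of $\cR$ w.r.t.\ $\gamma$ be nonzero at $x$. Then for every $\gamma$-timelike $n$ obeying the no-ghost condition (\ref{S1}) there are waves with complex frequency, growing at a rate proportional to their wave number.}
\item[(C)]
\emph{Conversely, prescribe any $M$ and any values of $g_{\mu\nu}$, $\chi$ and $T^{\mu\nu}$ at $x$ such that $\Theta^{\mu\nu}$ is indefinite. Then near $x$ there is an analytic solution of (\ref{constraint})--(\ref{einstein}), with a conserved source, which takes these values and is stable. Both $n$ and $u$ can be chosen timelike for $g_{\mu\nu}$.}
\end{itemize}
Changing the sign of $\cR$ in the formulas of Section 3 changes the sign of $\Theta$ and leaves $q$ and $M$ intact. We use this below to fix signs.

\subsection{Necessity of an Indefinite Stress Tensor}

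By (\ref{S1}) the matrix $\cE$ is definite, and we may take it positive. Then $\Theta(n,n)>0$ by (\ref{Thetacomp}), and $r>0$ for \emph{every} direction $k$.

For each unit $k$ there is exactly one $\omega(k)$ for which $\xi=\omega e^0+k$ obeys $\xi(u)=0$, and it is continuous in $k$. The linear form $J(w)=\cR(v,w,e_1,e_2)$ on the plane $k^\perp$ does not depend on the choice of the positively oriented orthonormal basis $e_1,e_2$. It therefore defines a continuous vector field tangent to the sphere of directions $k$. By the hairy ball theorem this field vanishes for some $k$.

For this $k$, Eqs.~(\ref{q}) and (\ref{S2}) give $s>0$ and $\cH(sr,N_1,N_2)>0$. Since $sr>0$, both $N_1$ and $N_2$ are positive. Eq.~(\ref{link}) now yields $\Theta(\xi,\xi)<0$, which proves (A).

\subsection{Complex Frequencies for a Definite Stress Tensor}

Take again $\cE>0$. Suppose, contrary to (B), that for every $k$ the polynomial $q(\omega e^0+k)$ has four real roots $\omega_1\le\dots\le\omega_4$. Its leading coefficient (\ref{S1}) is a positive constant, so the roots are continuous in $k$.

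Equality holds in (\ref{null}) exactly when the null vector $v$ is a principal null direction of the Weyl part of $\cR$. A nonzero Weyl tensor has at most four of these \cite{Exact}. Hence $q<0$ at $\omega=\pm1$ for all $k$ outside a finite set, whose complement in the sphere is connected.

On this complement the number of roots above $1$ is odd and constant. It equals the number of roots below $-1$, because $k\to-k$ reverses the signs of the roots. Both numbers are therefore one. By continuity, $-1\le\omega_2\le\omega_3\le1$ for all $k$.

Now set $\omega(k)=\frac12(\omega_2+\omega_3)$, where $s\ge0$ and $q\ge0$. As before, $J=0$ for some $k$. There are two cases:
\begin{itemize}
\item
If $s>0$, then (\ref{q}) gives $2sr(N_1+N_2)\ge s^2r^2$, so $\Theta(\xi,\xi)<0$.
\item
If $s=0$, then $\omega_2=\omega_3=\pm1$ is a multiple root. From $q=0$ we get $N_1=N_2$. From $\partial q/\partial\omega=0$ we then get $Z=0$, i.e., $N_1+N_2=0$. Hence $\Theta(\xi,\xi)=0$.
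\end{itemize}
Since $\Theta(n,n)>0$, in both cases $\Theta$ is not definite. This proves (B).

\subsection{Construction of Stable Solutions}

We prove (C) in three steps.

\emph{The frame.} There exist a $g$-timelike covector $n$ and a $g$-spacelike covector $l$ on which $\Theta$ has opposite signs. Indeed, if $\Theta$ takes both signs inside the light cone, any spacelike $l$ with $\Theta(l,l)\ne0$ will do. Otherwise one of the two signs occurs only outside the closed cone. We may assume $\Theta(n,n)>0$.

The segment from $n$ to $l$ meets the null cone of $g$ once and that of $\Theta$ once. If the $\Theta$-null point comes first, or the two points coincide, slide $n$ towards it. Otherwise slide $l$ towards it. This preserves the signs and the causal characters. Since $\Theta$ is nondegenerate on the plane of $n$ and $l$, it makes $\Theta(n,l)^2/|\Theta(n,n)\Theta(l,l)|$ as large as we wish. We can thus normalize $e^0\propto n$ and $e^3\propto l$ so that:
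\begin{equation}
\Theta^{00}=6\;,\qquad\Theta^{33}=-10\;,\qquad\Theta^{03}=-4\lambda\;,\qquad|\lambda|\ge3\;.
\label{target}
\end{equation}
Choose a $g$-timelike $u$ with $l(u)=0$ and $n(u)>0$. Complete the frame by covectors $e^1,e^2$ annihilating $u$, so that $e_0\propto u$. By shrinking $e^1,e^2$ we can make all other components of $\Theta$ arbitrarily small. We define $\gamma$ by declaring this frame orthonormal.

\emph{The curvature.} Consider:
\begin{equation}
\cE=\diag(1,1,1)\;,\qquad\cN=\diag(2,2,-3)\;,\qquad
B=\begin{pmatrix} b&\lambda&0\\ -\lambda&b&0\\ 0&0&-2b\end{pmatrix}\;,\qquad 0\le b\le|\lambda|\;.
\label{model}
\end{equation}
Inserted in (\ref{Thetacomp}) this gives $\Omega$ times the values (\ref{target}), with all other components zero. We have $q(e^0)=3$. For a unit spatial $k$, writing $z=k_1^2+k_2^2\in[0,1]$, Eq.~(\ref{q}) gives:
\begin{equation}
q(k)=\cH(1,2,2-5z)+4\lambda^2z+36b^2z(1-z)\;\ge\;7+(4\lambda^2-35)z\;\ge\;7\;.
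\end{equation}
So (\ref{S1})--(\ref{S2}) hold. The bracket in (\ref{Mcomp}) equals $1+2\lambda^2-6b^2$ and changes sign on the given interval of $b$.

The linear map from $(\cE,\cN,B)$ to $\Theta/\Omega$ in (\ref{Thetacomp}) is onto. A small $b$-independent correction to (\ref{model}) therefore reproduces the remaining small components of $\Theta$. It spoils neither the strict inequalities nor the sign change. We choose $b$ so that (\ref{Mcomp}) has the sign of the prescribed $M$, or vanishes if $M=0$.

Finally, the rescaling $\cR\to c_1\cR$, $\gamma\to c_2\gamma$ with $c_{1,2}>0$ preserves stability. It multiplies the left-hand sides of (\ref{constraint}) and (\ref{einstein}) by $c_1^2$ and $c_1c_2$, respectively. We use it to remove the factor $\Omega$ and to fix $|M|$. Both equations then hold at $x$.

\emph{The solution.} Take an analytic metric $g^{(0)}$ with the prescribed value and the curvature just found at $x$. Set $g_{\mu\nu}=g^{(0)}_{\mu\nu}+f\,w_{\mu\nu}$, where $w$ is a constant symmetric matrix with $E^{\mu\nu}(n)w_{\mu\nu}\neq0$. Such a $w$ exists because $\cE\ne0$.

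Eq.~(\ref{constraint}) becomes an analytic second order equation for the function $f$. It is satisfied at $x$ by $f=0$, and the coordinate hyperplane through $x$ with conormal $n$ is non-characteristic. The Cauchy-Kovalevskaya theorem with zero data gives a solution $f$ which vanishes at $x$ together with its first and second derivatives.

Choose an analytic $\chi$ with the prescribed value at $x$ and with the Hessian dictated by (\ref{defs}), and let (\ref{einstein}) define $T^{\mu\nu}$ near $x$. This source is conserved, because the gravitational part of (\ref{scalar}) is generally covariant and its $\chi$-equation (\ref{constraint}) holds. The stability inequalities are open, so they persist near $x$. This proves (C).

\subsection{Perfect Fluids and $f(\phi,\cG)$ Gravity}

In the rest frame of a perfect fluid $\Theta^{\mu\nu}=\diag(\rho+U,\,p-U,\,p-U,\,p-U)$. Thus, however inhomogeneous the spacetime and however the fluid moves, stability requires:
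\begin{equation}
(\rho+U)(p-U)<0\;.
\label{fluid}
\end{equation}
For $\rho,p\ge0$ this means $U>p$ or $U<-\rho$. The field $\chi$ can absorb a fluid only where the vacuum energy $U=24M\chi$ exceeds the pressure or overcompensates the density. For $M=0$ no solution containing vacuum, dust, radiation or any other fluid with $\rho,p\ge0$ is stable.

The proofs of (A) and (B) use neither the form of $U$ nor the constancy of $\GB$. A theory $R+f(\phi,\cG)$ with $\cG\equiv\GB$, a canonical scalar $\phi$ and $f_{\cG\cG}\neq0$ has the form (\ref{scalar}) with $\kappa=0$ and:
\begin{equation}
\chi=f_\cG\;,\qquad U(\phi,\chi)=\cG f_\cG-f\;.
\end{equation}
Hence (A), (B) and (\ref{fluid}) hold in all these theories, with $\phi$ counted as matter. In particular, no such theory is stable in a fluid where $|U|\le\min(\rho,p)$. This covers, e.g., rotating stars and binaries whenever $U$ is a small correction to the matter pressure. The same applies to the extension of Ref.~\cite{GNP} with a potential $W(\phi)$ coupled to $\Phi(C)$, for which $U=24\chi(M+W(\phi))$.

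\section{Backgrounds With Time-Reflection Symmetric Curvature}

The curvature (\ref{model}) reaches $M\le0$ only through its magnetic part $b$. We now show that without magnetic curvature this cannot happen. Suppose that $B=0$ in some $\gamma$-orthonormal frame. This includes the standard frames of static solutions and of diagonal Bianchi I solutions, when $\gamma_{00}<0$. Then:
\begin{itemize}
\item[(D)]
\emph{The solution is stable if and only if it is stable w.r.t.\ $n=e^0$, $u=e_0$. In that case $\cE$ and $\cN$ are definite with the same sign, and $M>0$.}
\item[(E)]
\emph{Let in addition $\cE$ and $\cN$ be diagonal, so that the curvature is given by the six sectional curvatures $K_{ij}=\cR_{ijij}$ and $K_{0i}=-\cR_{0i0i}$. Then the solution is stable if and only if all $K_{ab}$ are nonzero with the same sign and}
\begin{equation}
\sqrt{|K_{ab}|}<\sqrt{|K_{ac}|}+\sqrt{|K_{bc}|}\qquad\text{\emph{for all distinct }}a,b,c\in\{0,1,2,3\}\;.
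\label{triangle}
\end{equation}
\end{itemize}

To prove (D), assume stability w.r.t.\ some pair $(n,u)$. Restrict $q$ to a plane of covectors which is Lorentzian for $\gamma$. A binary quartic is positive on at most two arcs of the projective line, and by (\ref{null}) no such arc contains a null direction. One arc is spacelike, since the plane contains a covector with $\xi(u)=0$. There is therefore at most one timelike arc.

For $B=0$ the form $q$ is invariant under $\omega\to-\omega$. If $n$ is not proportional to $e^0$, the timelike arc in their plane contains $n$ and its mirror image, so it contains $e^0$. In the plane of $e^0$ and any spatial $k$, the unique spacelike arc is mirror symmetric, so it contains $k$. This is stability w.r.t.\ $(e^0,e_0)$.

Now $J=0$ at $\omega=0$, and $\cH(r,N_1,N_2)>0$ for all $k$. Hence the restriction of $\cN$ to every plane is definite with the sign of $\cE$. Eq.~(\ref{Mcomp}) then gives $M>0$.

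To prove (E), note that $q(e^0)=\cH(K_{23},K_{13},K_{12})$ and $q(e^3)=\cH(K_{12},K_{01},K_{02})$, and similarly for $e^1,e^2$. The positivity of these four numbers is exactly the stated condition, which is therefore necessary.

Conversely, by reflection symmetry $q(k)=\sum_{i,j}q_{ij}k_i^2k_j^2$ for spatial $k$, with $q_{ij}=q_{ji}$. For $k=\cos\vartheta\,e^1+\sin\vartheta\,e^2$, Eq.~(\ref{q}) gives:
\begin{equation}
q(k)=\cH\bigl(\cos^2\!\vartheta\,(K_{23},K_{03},K_{02})+\sin^2\!\vartheta\,(K_{13},K_{03},K_{01})\bigr)\;.
\end{equation}
The quadratic form $\cH$ has signature $(+,-,-)$, and both triples lie in the same half of its positive cone. Their scalar product $q_{12}$ is therefore positive, and likewise $q_{13}$ and $q_{23}$. So $q(k)>0$ for all $k\neq0$, which proves (E).

Statements (D) and (E) carry over to $R+f(\phi,\cG)$, with $24M$ replaced by the local value of $\cG$. As an example take $\kappa=0$ and a Bianchi I metric with scale factors $a_i$ and expansion rates $H_i$. With $\gamma_t=1+4\ddot\chi>0$ and $\gamma_i=1+4H_i\dot\chi>0$ we have:
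\begin{equation}
K_{ij}=\frac{H_iH_j}{\gamma_i\gamma_j}\;,\qquad K_{0i}=\frac{\ddot a_i}{a_i\,\gamma_t\gamma_i}\;.
\end{equation}
The product $K_{12}K_{13}K_{23}$ is a square, so in a stable solution all six curvatures are positive. Thus the three axes expand or contract together, and \emph{each of them accelerates}, for arbitrary matter. This extends the result of Ref.~\cite{Tsu} to anisotropic universes. For $H_2=H_3$ the no-ghost condition (\ref{S1}) reduces to $H_2(4H_1-H_2+12\dot\chi H_1H_2)>0$, in agreement with the corresponding factor of the kinetic determinant in Ref.~\cite{DT}.

\section{Stable Cosmological Solutions With a Matter-Independent Metric}

For an FLRW metric with spatial curvature $k_0$ and Hubble parameter $H=\dot a/a$ we define:
\begin{equation}
X=H^2+\frac{k_0}{a^2}+\kappa\;,\quad Y=\frac{\ddot a}{a}+\kappa\;,\quad
\gamma_s=1+4\kappa\chi+4H\dot\chi\;,\quad\gamma_t=1+4\kappa\chi+4\ddot\chi\;.
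\end{equation}
In a $g$-orthonormal frame $\gamma=\diag(-\gamma_t,\gamma_s,\gamma_s,\gamma_s)$. The field equations become:
\begin{itemize}
\item
Eq.~(\ref{constraint}) reads $XY=M$. Since $\dot X=2H(Y-X)$, it integrates to:
\begin{equation}
\Bigl(H^2+\frac{k_0}{a^2}+\kappa\Bigr)^2=M+\frac{c}{a^4}\;,\qquad c={\rm const}\;.
\label{first}
\end{equation}
The metric is thus independent of matter for all $\kappa$ and $k_0$.
\item
Eqs.~(\ref{einstein}) read:
\begin{equation}
6X\gamma_s=\rho+U\;,\qquad 2X\gamma_t+4Y\gamma_s=U-p\;.
\label{fried}
\end{equation}
For $H\neq0$ the second equation follows from the first and from energy conservation. For $\kappa=k_0=0$ these are the Friedmann equations of Ref.~\cite{GNP}, up to a misprinted sign of the $\dot\chi$ term in the second one there.
\end{itemize}

\subsection{Sound Speeds and the Stability Window}

Here $K_{ij}=X/\gamma_s^2$ and $K_{0i}=Y/(\gamma_s\gamma_t)$. Eq.~(\ref{q}) gives $q=sK_{12}(4K_{01}-K_{12}-3\omega^2K_{12})$, where $\omega$ is a speed measured with $\gamma$. The tensor and scalar speeds measured with $g$ therefore obey:
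\begin{equation}
c_T^2=\frac{\gamma_t}{\gamma_s}\;,\qquad 3c_s^2+c_T^2=4m\;,\qquad m\equiv\frac YX=\frac{M}{X^2}\;.
\label{sumrule}
\end{equation}
For $\kappa=k_0=0$ this is Eq.~(4.33) of Ref.~\cite{Tsu}. Using (\ref{fried}) we find:
\begin{equation}
c_T^2=-3\tilde w-2m\;,\qquad c_s^2=\tilde w+2m\;,\qquad\tilde w\equiv\frac{p-U}{\rho+U}\;.
\label{speeds}
\end{equation}
By (E), the solution is stable exactly when:
\begin{equation}
\frac{\rho+U}{X}>0\qquad\text{and}\qquad-2m<\tilde w<-\tfrac23m\;.
\label{window}
\end{equation}

For the solutions of Ref.~\cite{GNP}, where $\kappa=k_0=0$, this has the following consequences. The branches $M=0$ and $M<0$ are unstable at all times. So is the decelerating epoch of the $W(\phi)$ extension, as also follows from Ref.~\cite{Tsu}. The solution with frozen $\chi$ has $c_T=1$, so it is stable only for $H^4<4M$, which excludes its coasting epoch.

For $\kappa>0$, however, the condition $m>0$ only requires $\ddot a/a>-\kappa$ on the branch $X>0$. Stable deceleration becomes possible.

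\subsection{Big Bang Solutions for $M>0$}

Let $k_0=0$, $c>0$, $H>0$ and $0\le\kappa<\sqrt M$. We rescale the unit of length and $a$ so that $M=c=1$. Then:
\begin{equation}
X=\sqrt{1+a^{-4}}\;,\qquad H^2=X-\kappa\;,\qquad\frac{\ddot a}{a}=\frac1X-\kappa\;,\qquad m=\frac{a^4}{1+a^4}\;.
\label{history}
\end{equation}
The universe starts with a coasting Big Bang, $\dot a\to1$ as $a\to0$. It decelerates while $a^4<\kappa^2/(1-\kappa^2)$, accelerates afterwards, and approaches de Sitter space with $H^2=1-\kappa$.

Since $6\gamma_s=6+\kappa U+H\dot U$, the first Eq.~(\ref{fried}) can be written as:
\begin{equation}
H\dot U-\frac{\ddot a}{a}\,U=\frac\rho X-6\qquad\longleftrightarrow\qquad
\frac{d}{da}\Bigl(\frac{U}{\dot a}\Bigr)=\frac{\rho/X-6}{a^2H^3}\;.
\label{Ueq}
\end{equation}
The function $1/(a^2H^3)$ is integrable at $a=0$. Hence, for any matter with $\rho\ge0$, $U$ is bounded from above as $a\to0$. By the second Eq.~(\ref{fried}), stability requires $p<U$. Therefore \emph{a stable Big Bang must have pressure bounded from above}. In particular, a radiation-dominated Big Bang is unstable for every choice of $\chi$.

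\subsection{Exact Dust Solutions Stable at All Times}

Let $\rho=\rho_0/a^3$ with $\rho_0>0$. The function $\rho_0a$ accounts for the source term $\rho/X$ in (\ref{Ueq}), because $H^2+\kappa-1/X=a^{-4}/X$. The general solution is:
\begin{equation}
U=a\bigl[\rho_0-6I(a)\bigr]+U_0\,\dot a\;,\qquad I(a)\equiv H(a)\int_0^a\frac{da'}{a'^2H^3(a')}\;,
\label{Usol}
\end{equation}
with $U_0$ an integration constant. The window (\ref{window}) is equivalent to $\frac23m(\rho+U)<U<2m(\rho+U)$, i.e., to:
\begin{equation}
(3+a^4)\,U>2\rho_0a\qquad\text{and}\qquad(1-a^4)\,U<2\rho_0a\;.
\label{dustwindow}
\end{equation}
The limit $a\to0$ forces $U_0=0$. Then $U<\rho_0a$, so the second inequality follows from the first. We conclude that \emph{the dust solution is stable for all $a>0$ if and only if}
\begin{equation}
U_0=0\qquad\text{\emph{and}}\qquad\rho_0>6\,\frac{3+a^4}{1+a^4}\,I(a)\quad\text{\emph{for all }}a>0\;.
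\label{dustcond}
\end{equation}

The second condition holds for all sufficiently large $\rho_0$. Indeed, $H$ decreases with $a$ and $H^2\ge(1-\kappa)X$, so:
\begin{equation}
0<I(a)\le\int_0^a\frac{da'}{a'^2H^2(a')}\le\frac1{1-\kappa}\int_0^\infty\frac{da'}{\sqrt{1+a'^4}}<\frac2{1-\kappa}\;.
\end{equation}
Thus $\rho_0\ge36/(1-\kappa)$ suffices. In that case $\theta\equiv U/(\rho_0a)$ lies between $2/3$ and $1$, and (\ref{speeds}) gives:
\begin{equation}
c_T^2=\frac{3\theta a^4}{1+\theta a^4}-\frac{2a^4}{1+a^4}\;,\qquad
c_s^2=\frac{2a^4}{1+a^4}-\frac{\theta a^4}{1+\theta a^4}\;.
\end{equation}
The bound $\theta<1$ implies $c_T^2<m<c_s^2$. The inequality $c_s^2<1$ is equivalent to $(1-2\theta)a^4<1$, which holds. Hence:
\begin{equation}
0<c_T^2<c_s^2<1\qquad\text{for all }a>0\;,
\end{equation}
and both speeds tend to $1$ in the late universe. Also $\chi=U/24>0$, so $\Phi(C)$ is a non-singular volume element throughout the evolution.

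\section{Discussion and Outlook}

We have determined how far the absorption of matter by the non-Riemannian volume element, found in Ref.~\cite{GNP} for flat FLRW metrics, is compatible with stability on arbitrary spacetimes. The answer is a single algebraic condition: $T^{\mu\nu}-24M\chi g^{\mu\nu}$ must be indefinite. Its necessity extends to all $R+f(\phi,\cG)$ theories nonlinear in $\cG$. For the proposal that $\chi$ compensates matter fluctuations at high energies, Eq.~(\ref{fluid}) sets a definite limit: large positive pressures and densities can be absorbed stably only if $|24M\chi|$ is comparably large.

In cosmology, the term $\Phi(C)R$ removes the limitation noted in Ref.~\cite{GNP}. The solutions (\ref{history}), (\ref{Usol}) with $\kappa>0$ pass from deceleration to acceleration and keep the metric independent of matter. Under (\ref{dustcond}) they are free of ghost and gradient instabilities from the Big Bang onwards, which is impossible for a decelerating universe in $R+f(\phi,\cG)$ gravity nonlinear in $\cG$ \cite{Tsu}.

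Our results have the following limits. Stability here refers to short-wavelength linear perturbations of the gravitational sector. We have not proved nonlinear well-posedness, which for Horndeski theories was established at weak coupling in Ref.~\cite{KR}. Statement (C) provides a conserved source, but not a matter Lagrangian for it. The dust solutions are not a realistic cosmology, since they cannot begin with a hot phase and their effective Planck mass squared, proportional to $\gamma_s$, grows without bound. Their sound speeds also tend to zero at the Big Bang, so the question of strong coupling there remains open.

\end{document}
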